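\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{\bf\Large On the exact value and the second-order term\\ in a problem of Brown, Erd\H{o}s and S\'{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f^{(r)}(n;s,k)$ be the largest size of an $r$-graph on $n$ vertices that has no $k$ edges on at most $s$ vertices. For $s=(r-t)k+t$ this function has order $n^t$, and a series of recent papers has determined its leading coefficient for $t=2$, apart from some cases with $r=3$. We go beyond the leading coefficient and find that the two parities of $k$ behave very differently.

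For every even $k\ge4$, all $r>t\ge2$ with $(r,t)\notin\{(3,2),(4,3)\}$ and all large $n$, we prove that $f^{(r)}(n;(r-t)k+t,k)\le\binom nt/\binom rt$. Equality holds precisely when $n$ satisfies the divisibility conditions for a Steiner system, and then every extremal $r$-graph is a Steiner system. For every odd $k\ge5$ and every $r\ge3$, we prove that $f^{(r)}(n;(r-2)k+2,k)$ falls short of its main term $n^2/(r^2-r-1)$ by $\Omega(n^{\alpha})$, where $\alpha\ge5/3$ and $\alpha\to2$ as $k\to\infty$.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $G$ is a family of $r$-element sets, called edges, on a vertex set $V(G)$. We write $|G|$ for its number of edges. Brown, Erd\H{o}s and S\'os~\cite{BES} introduced the function $f^{(r)}(n;s,k)$, the maximum of $|G|$ over the $n$-vertex $r$-graphs $G$ in which no $k$ edges span at most $s$ vertices. Their bounds give
$$f^{(r)}(n;(r-t)k+t,k)=\Theta(n^t)\qquad\text{for all } r>t\ge2 \text{ and } k\ge2 .$$

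Most of the attention has gone to the case $t=2$ and the limit
$$\pi(r,k):=\lim_{n\to\infty}n^{-2}f^{(r)}(n;(r-2)k+2,k).$$
Its existence was conjectured in~\cite{BES} for $r=3$. It was proved by Delcourt and Postle~\cite{DPlimit} for $r=3$ and by Shangguan~\cite{Sh} for $r\ge4$. The value for $k=2$ follows from R\"odl's packing theorem~\cite{Ro}. The case $k=3$ is due to Glock~\cite{Gl} and to Shangguan and Tamo~\cite{ST}, the case $k=4$ to Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP}, and the cases $k=5,6,7$ to Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS}. Pikhurko and Sun~\cite{PS} settled $k=8$ for $r\ge4$.

For a general even $k$, Letzter and Sgueglia~\cite{LS} proved that $\pi(r,k)=\frac1{r^2-r}$ once $r$ is large in terms of $k$, and they obtained an analogous result for $t\ge3$. Wang and Zeng~\cite{WZ} reduced the required uniformity considerably.

\begin{theorem}[\cite{WZ}]
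If $k\ge4$ is even and $r\ge2+\sqrt{\frac32k-4}$, then $\pi(r,k)=\frac1{r^2-r}$.
\end{theorem}

Most recently, Bodn\'ar, Pikhurko, Sun, Wang and Zeng~\cite{BPSWZ} showed that $\pi(3,9)=\frac15$, and Chao, Huang and Liu~\cite{CHL} determined $\pi(r,k)$ in all remaining cases other than $r=3$ with $k\ge8$ even. (We know the preprint~\cite{CHL} only through the account in~\cite{BPSWZ}, and we use none of its results in our proofs.) The answer is $\frac1{r^2-r}$ when $k$ is even and $r\ge4$, and $\frac1{r^2-r-1}$ when $k$ is odd.

These results concern the leading coefficient. They leave open the value of the function itself and the structure of the extremal $r$-graphs. We answer both questions for even $k$ and general $t$, for all large $n$ that satisfy the natural divisibility conditions. A \emph{Steiner system} $S(t,r,n)$ is an $n$-vertex $r$-graph in which every $t$-set of vertices lies in exactly one edge. If one exists then $n$ is \emph{admissible}, that is, $\binom{r-i}{t-i}$ divides $\binom{n-i}{t-i}$ for all $0\le i<t$.

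\begin{theorem}\label{thm:even}
Let $k\ge4$ be even and let $r>t\ge2$ with $(r,t)\notin\{(3,2),(4,3)\}$. For all sufficiently large $n$,
$$f^{(r)}(n;(r-t)k+t,k)\le\binom nt\Big/\binom rt ,$$
with equality if and only if $n$ is admissible. For admissible $n$, every extremal $r$-graph is a Steiner system $S(t,r,n)$. For arbitrary $n$, the two sides differ by $O(n^{t-1})$.
\end{theorem}

There is no condition relating $r$ to $k$. In particular, $n^{-t}f^{(r)}(n;(r-t)k+t,k)$ tends to $1/\big(t!\binom rt\big)$ in the whole range of the theorem. The pair $(3,2)$ has to be excluded, since $\pi(3,4)=\frac7{36}>\frac16$ by~\cite{GJKKLP}. The pair $(4,3)$ is excluded only because our proof does not reach it.

For $t=2$, Theorem~\ref{thm:even} says that the function is within $O(n)$ of its main term. Our second result shows that nothing of this kind holds for odd $k\ge5$. It includes the original case of triple systems.

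\begin{theorem}\label{thm:odd}
Let $k\ge5$ be odd, let $r\ge3$, and put $\alpha=2-1/\max\{3,\lfloor\frac{k-1}8\rfloor\}$. There is $\gamma=\gamma(r,k)>0$ such that, for all sufficiently large $n$,
$$f^{(r)}(n;(r-2)k+2,k)\le\frac{n^2}{r^2-r-1}-\gamma n^{\alpha}.$$
\end{theorem}

For instance, $f^{(3)}(n;k+2,k)\le n^2/5-\Omega(n^{5/3})$ for every odd $k\ge5$. Moreover, there is no $\varepsilon>0$ for which the error term is $O(n^{2-\varepsilon})$ for all odd $k$.

\section{Preliminaries}

Throughout, $r>t\ge2$ and $k\ge4$ are fixed, and $p:=r-t$. A subgraph given by its edges has their union as its vertex set. We also regard a $t$-set of vertices as a subgraph without edges. Unions and intersections of subgraphs are taken on both the vertex sets and the edge sets. Put
$$\delta(F):=|V(F)|-p|F|,\qquad\text{so that}\qquad \delta(F\cup F')+\delta(F\cap F')=\delta(F)+\delta(F').$$

A \emph{$k$-configuration} is a subgraph $F$ with $|F|=k$ and $\delta(F)\le t$, and an $r$-graph without one is \emph{$k$-free}. A subgraph $F$ is \emph{dense} if $2\le|F|<k$ and $\delta(F)<t$. An $r$-graph is \emph{sparse} if it is $k$-free and has no dense subgraph. (For $t=2$ these are the $\mathcal G_k^{(r)}$-free $r$-graphs of~\cite{GKLPS,WZ}.) A subgraph $F$ of a sparse $r$-graph is \emph{tight} if $|F|<k$ and $\delta(F)=t$. Single edges and $t$-sets are tight.

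A $t$-set is \emph{covered} by $F$ if it lies in an edge of $F$, and it is \emph{uncovered} if it lies in no edge of the host $r$-graph $G$. Let $U(G)$ be the number of uncovered $t$-sets, and let the \emph{excess} $X(F)$ be $\binom rt|F|$ minus the number of $t$-sets covered by $F$. If $G$ has $n$ vertices then
\begin{equation}\label{eq:basic}
\binom rt|G|=\binom nt-U(G)+X(G).
\end{equation}

A \emph{diamond} consists of two edges with exactly $t$ common vertices, which form its \emph{spine}. In a sparse $r$-graph, any two edges with at least $t$ common vertices form a diamond. A \emph{cross set} of a diamond is a $t$-set of its vertices that lies in neither edge. The number of cross sets is
\begin{equation}\label{eq:c}
c:=\binom{2p+t}t-2\binom{p+t}t+1\ge p^2\binom t2 .
\end{equation}
Hence $c\ge4$ in the range of Theorem~\ref{thm:even}, and $c\ge6$ if in addition $t\ge3$.

A \emph{single step} adds to a subgraph $F$ a new edge that has at least $t$ vertices in $V(F)$. A $t$-subset of $V(F)$ is \emph{open} for $F$ if it lies in an edge of $G$ outside $F$. Let $a(F)$ be the number of open sets.

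\begin{lemma}\label{lem:tight}
Let $G$ be sparse.
\begin{enumerate}[(a)]
\item If $F$ and $F'$ are tight and have at least $t$ common vertices, then $\delta(F\cup F')\le t$. If also $|F\cup F'|\le k$, then $F\cup F'$ and $F\cap F'$ are tight. In that case, if $F$ and $F'$ are edge-disjoint, they have exactly $t$ common vertices.
\item If $F$ has at least $t$ vertices, $|F|\le k$ and $\delta(F)\le t$, then $F$ and every subgraph obtained from it by single steps are tight. In each step, the new edge has exactly $t$ old vertices.
\item If $F$ is tight then $|F|+a(F)<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every subgraph with at least $t$ vertices and fewer than $k$ edges has $\delta\ge t$. Applying this to $F\cap F'$ gives $\delta(F\cup F')\le t$. If $|F\cup F'|\le k$, then $|F\cup F'|<k$ because $G$ is $k$-free, so both values of $\delta$ equal $t$. This proves (a).

A single step adds one edge and does not increase $\delta$. So the number of edges can never be equal to $k$, and (b) follows. By (b), distinct open sets of a tight $F$ lie in distinct edges outside $F$. Adding these edges by single steps gives (c).
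\end{proof}

Both proofs will use a family of tight subgraphs with an adjacency relation in which adjacent members have at least $t$ common vertices. By a \emph{tree} we mean a subgraph $\tau$ of the adjacency graph that is a tree. Its vertices are called \emph{nodes}, and $G[\tau]$ is the union of its nodes. If $|G[\tau]|<k$ then $G[\tau]$ is tight, by Lemma~\ref{lem:tight}(a). We call $\tau$ \emph{critical} if $|G[\tau]|\ge k$ but $|G[\tau-P]|<k$ for every leaf $P$. A critical tree has at least two nodes, and every tree with $|G[\tau]|\ge k$ contains a critical tree.

The next two lemmas deal with dense subgraphs. They follow the approach of Delcourt and Postle~\cite{DPlimit} and Shangguan~\cite{Sh} for $t=2$.

\begin{lemma}\label{lem:forest}
Let $G$ be a $k$-free $r$-graph on $n$ vertices, and let $F$ be an inclusion-maximal dense subgraph. Then no edge outside $F$ has $t$ or more vertices in $V(F)$, and at most $n/p$ edges have exactly $t-1$ vertices in $V(F)$.
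\end{lemma}

\begin{proof}
Adding an edge of the first kind would give a larger dense subgraph or a $k$-configuration. Join two edges of the second kind if they meet outside $V(F)$, and let $L$ be a component of the resulting graph. Order $L$ so that all initial segments are connected. An initial segment $L'$ has at most $p|L'|+1$ vertices outside $V(F)$, so $\delta(F\cup L')\le t$. As $G$ is $k$-free, this forces $|F\cup L|<k$. By maximality $F\cup L$ is not dense, so $L$ has more than $p|L|$ vertices outside $V(F)$. Different components have no common vertex outside $V(F)$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $t=2$, and let $\varphi:\mathbb N\to\mathbb R$ satisfy $\varphi(m)-\varphi(m-1)\ge(m-1)/\binom r2$ for all large $m$. Let $m_0$ be given and let $n$ be sufficiently large. If a $k$-free $r$-graph $G$ on $n$ vertices has $|G|\ge\varphi(n)$, then either $G$ is sparse, or $G$ has a sparse subgraph with $m\ge m_0$ vertices and more than $\varphi(m)$ edges.
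\end{lemma}

\begin{proof}
We may assume that $m_0$ is large. While the current $r$-graph has $m>m_0$ vertices and a vertex of degree less than $(m-1)/\binom r2$, delete such a vertex. Each deletion increases the number of edges minus $\varphi(m)$ by at least $1/\binom r2$. Since $n$ is large, the process stops before $m$ reaches $m_0$.

Suppose that the final $r$-graph has a dense subgraph, and take a maximal one, $F$. It has at least $r+1$ vertices, so summing their degrees and using Lemma~\ref{lem:forest} gives
$$(r+1)(m-1)\Big/\binom r2\le\frac m{r-2}+rk .$$
This is false for large $m$, because $2(r+1)(r-2)>r(r-1)$ for $r\ge3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:even}}

\subsection{Lower bound}

We use the existence of designs of high girth.

\begin{theorem}[Delcourt and Postle~\cite{DPgirth}]\label{thm:girth}
Let $r>t\ge2$ and $g\ge2$. For every sufficiently large admissible $n$ there is a Steiner system $S(t,r,n)$ in which, for each $2\le j\le g$, any $j$ edges span more than $(r-t)j+t$ vertices.
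\end{theorem}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:even}]
For admissible $n$, apply Theorem~\ref{thm:girth} with $g=k$. Every $n'\equiv r\pmod{t!\,r!}$ is admissible. So for arbitrary $n$ we may take such a system on $n'=n+O(1)$ vertices, with $n'\ge n$, and delete $n'-n$ vertices. This removes $O(n^{t-1})$ edges.
\end{proof}

\subsection{Upper bound}

The main step is the following inequality. Put $\lambda:=c-3$.

\begin{theorem}\label{thm:excess}
Let $k\ge4$ be even and let $c\ge4$. Every sparse $r$-graph $G$ with $X(G)>0$ satisfies $U(G)\ge\lambda X(G)+1$.
\end{theorem}

Earlier upper bounds~\cite{GJKKLP,GKLPS,PS,WZ} merge edges into clusters and then estimate every possible cluster. We instead attach to each unit of excess a small tight subgraph, called a piece, and study a minimal family of pieces that contains too few uncovered sets. The pieces are chosen so that each has about as many open sets as edges. Comparing two leaves of a critical tree then gives a $k$-configuration, unless all leaves are diamonds without open sets. This exceptional situation is the counterpart of Property $\mathbb P$ in~\cite{WZ}. We rule it out by moving the tree, one leaf at a time, until it consists of such diamonds only.

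In Sections~\ref{sec:pieces} and~\ref{sec:critical}, $G$ is as in Theorem~\ref{thm:excess}.

\subsubsection{Pieces}\label{sec:pieces}

For each $t$-set that lies in $d\ge2$ edges, list these edges as $e_1,\dots,e_d$ and call the diamonds $\{e_1,e_i\}$, $2\le i\le d$, \emph{roots}. There are exactly $X(G)$ roots, and a subgraph $F$ contains at most $X(F)$ of them.

For each root $D$, put $F_2:=D$. As long as $a(F_i)\ge i+1$, obtain $F_{i+1}$ from $F_i$ by a single step. By Lemma~\ref{lem:tight}(b) this ends with a tight subgraph $P=F_j$, the \emph{piece} of $D$. Pieces with different roots are regarded as different. A piece is \emph{pure} if it is a diamond without open sets.

In a single step, at most one set stops being open. Hence
\begin{equation}\label{eq:open}
a(F_i)\ge i+1\ \text{ for } 2\le i<j,\qquad a(P)\le j,\qquad a(P)\ge j-1\ \text{ unless $P$ is pure.}
\end{equation}
Two pieces are \emph{adjacent} if some uncovered $t$-set lies in both vertex sets. For a family $\cQ$ of pieces, let $U(\cQ)$ be the number of uncovered $t$-sets that lie in the vertex set of some member.

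\begin{lemma}\label{lem:jump}
Let $T$ be tight and let $P$ be a piece with $|T\cup P|<k$. Suppose that an uncovered $t$-set $A$ lies in both $V(T)$ and $V(P)$. Then $T\cup P$ arises by single steps from $T\cup J$, where either $J$ is empty, or $J$ is one of the subgraphs $F_i$ of $P$, is edge-disjoint from $T$, and has exactly $t$ vertices in $V(T)$. In the second case $a(T\cup J)\ge|J|-1$, unless $P$ is pure.
\end{lemma}

\begin{proof}
If the root of $P$ has an edge in $T$, take $J$ empty. Otherwise let $J=F_i$, where $i$ is the least index with $|V(F_i)\cap V(T)|\ge t$. Suppose that $i\ge3$. Then no edge of $F_{i-1}$ is in $T$. The last edge of $F_i$ has $t$ vertices in $V(F_{i-1})$, so it is not in $T$ either. Thus $J$ is edge-disjoint from $T$ in all cases, and $B:=V(J)\cap V(T)$ is a $t$-set by Lemma~\ref{lem:tight}(a). The remaining edges of $P$ can be added by single steps, in the order in which $P$ was built.

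An open set of $J$ other than $B$ is not contained in $V(T)$, so it is open for $T\cup J$. If $J\ne P$, there are at least $|J|$ such sets by~\eqref{eq:open}. If $J=P$, then $B=A$ is uncovered and hence not open, so there are $a(P)$ such sets. Now use~\eqref{eq:open} again.
\end{proof}

We call $J$ the \emph{jump} of $P$ from $T$.

\begin{lemma}\label{lem:small}
If $\cQ$ is a nonempty connected family of pieces whose union has fewer than $k$ edges, then $U(\cQ)\ge\lambda|\cQ|+1$.
\end{lemma}

\begin{proof}
We start with a count. Let $P$ be a piece with $j$ edges, and let $I\subseteq P$ be tight with $i<j$ edges. Put $\nu=j-i$, and let $u$ be the number of uncovered $t$-subsets of $V(P)$ that are not contained in $V(I)$. We claim that
\begin{equation}\label{eq:count}
u\ge\lambda\ \text{ if } j=2,\qquad\qquad u\ge\lambda\nu\ \text{ if } j\ge3 .
\end{equation}
If $j=2$, then at most $a(P)\le2$ of the $c$ cross sets are covered, and at most one lies in $V(I)$. So $u\ge c-3$.

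Let $j\ge3$ and put $h(x)=\binom{px+t}t$. This polynomial has nonnegative coefficients, so $h(x+2)-2h(x+1)+h(x)$ is nondecreasing for $x\ge0$. Its value at $0$ is $c$. Therefore $h(x+1)-h(x)-\binom rt\ge cx-1$ for all integers $x\ge0$. Exactly $h(j)-h(i)$ $t$-subsets of $V(P)$ are not contained in $V(I)$. At most $\nu\binom rt$ of them are covered by $P$, and at most $a(P)\le j$ are covered by other edges. Hence
$$u-\lambda\nu\ge\sum_{x=i}^{j-1}(cx-1)-j-(c-3)\nu=\nu\Big(\frac{c(i+j-3)}2+2\Big)-j .$$
If $i=0$, the right-hand side is at least $2j-j$. If $i\ge1$, it is at least $2(j-2)+2-j$, because $c\ge4$. This proves~\eqref{eq:count}. In particular, every piece contains an uncovered $t$-set.

Now order $\cQ$ so that each piece after the first is adjacent to an earlier one. Start with $T$ equal to an uncovered $t$-set of the first piece, and add the pieces to $T$ one at a time. Consider the addition of a piece $P\not\subseteq T$. By Lemma~\ref{lem:tight}(a), $I=P\cap T$ is tight. The $u$ sets counted above are not contained in $V(T)$, so they are new.

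A single step increases the excess by at most $1$. A nonempty jump $J$ has $X(J)\le|J|-1$ and shares only one $t$-set with $T$. So adding $J$ increases the excess by at most $|J|$, and by at most $|J|-1$ if the shared set is uncovered. By Lemma~\ref{lem:jump}, $X(T\cup P)-X(T)$ is therefore at most $\nu$, and it is at most $1$ if $j=2$. Thus $u\ge\lambda(X(T\cup P)-X(T))$ by~\eqref{eq:count}.

Summing over all steps gives $U(\cQ)\ge1+\lambda X(T)$ for the final $T$. This $T$ contains $|\cQ|$ roots, so $X(T)\ge|\cQ|$.
\end{proof}

\subsubsection{Critical trees}\label{sec:critical}

\begin{lemma}\label{lem:leaves}
Let $P$ and $P'$ be distinct leaves of a critical tree $\tau$ of pieces. Then $P$ and $P'$ are pure, and $|G[\tau-P']|=k-1$. If $\tau$ has at least three nodes, then $P$ is edge-disjoint from $G[\tau-P-P']$ and their common vertices form an uncovered $t$-set.
\end{lemma}

\begin{proof}
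Let $T=G[\tau-P-P']$. If $\tau$ has only two nodes, let $T$ instead be an uncovered $t$-set shared by $P$ and $P'$. Both $T\cup P$ and $T\cup P'$ have fewer than $k$ edges. Let $J$ and $J'$ be the jumps of $P$ and $P'$ from $T$. The first assertion is symmetric, so in proving it we may assume that $|J|\ge|J'|$.

By Lemma~\ref{lem:tight}(a), applied to $T\cup J$ and $T\cup J'$, we have $\delta(T\cup J\cup J')\le t$. From $T\cup J\cup J'$ we can reach $G[\tau]$ by single steps, and $G[\tau]$ has at least $k$ edges. Lemma~\ref{lem:tight}(b) therefore gives $|T\cup J\cup J'|>k$. In particular, $J$ and $J'$ are nonempty, and
$$k-|T\cup J|\le|J'|-1\le|J|-1 .$$
If $P$ were not pure, then $|T\cup J|+a(T\cup J)\ge k$ by Lemma~\ref{lem:jump}, contrary to Lemma~\ref{lem:tight}(c). So $P$ is pure and $J=P$. Then $|J'|=|J|=2$, and the same argument shows that $P'$ is pure and $J'=P'$.

Finally, $|T\cup P|<k<|T\cup P|+2$ gives $|T\cup P|=k-1$. The last assertion holds because the jump of $P$ is $P$ itself.
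\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Suppose that $U(G)\le\lambda X(G)$. Then there is a minimal nonempty family $\cV$ of pieces with $U(\cV)\le\lambda|\cV|$. It is connected, because $U$ is additive over components. By Lemma~\ref{lem:small} its union has at least $k$ edges, so $\cV$ contains a critical tree. From now on all trees are in $\cV$.

Let $D\in\cV$ be pure. By minimality, $U(\cV)-U(\cV\setminus\{D\})\le\lambda-1=c-4$. All $c$ cross sets of $D$ are uncovered, so at least four of them lie in other pieces of $\cV$.

Choose a critical tree $\tau$ and a path $\sigma$ in $\tau$ that starts at a leaf and consists of pure pieces, so that the number of nodes of $\tau$ outside $\sigma$ is as small as possible. Such a pair exists by Lemma~\ref{lem:leaves}.

Suppose first that $\tau=\sigma$. Distinct pure pieces are edge-disjoint. As $k$ is even, the first $k/2$ nodes of $\sigma$ then form a $k$-configuration by Lemma~\ref{lem:tight}(a), a contradiction.

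So $\tau\neq\sigma$. Then $\tau$ has at least three nodes, since otherwise both of its nodes would be pure and we could have taken $\sigma=\tau$. Let $D$ be the leaf at which $\sigma$ starts, and let $D'$ be a leaf outside $\sigma$. Put $R=G[\tau-D-D']$. By Lemma~\ref{lem:leaves}, $|R\cup D|=k-1$ and $B:=V(D)\cap V(R)$ is an uncovered $t$-set. Choose a cross set $A\ne B$ of $D$ that lies in another piece $Q\in\cV$.

\begin{claim}
$Q\not\subseteq R\cup D$.
\end{claim}

\begin{proof}
Suppose otherwise. As $A\not\subseteq V(R)$, the piece $Q$ contains an edge of $D$. The root of $Q$ is different from $D$, and it cannot share just one edge with $D$, because $D$ is pure. So the root of $Q$ lies in $R$. Consider the first edge of $D$ that is added when $Q$ is built. It has $t$ vertices in $V(R)$, so it contains $B$. But $B$ is uncovered.
\end{proof}

In particular, $Q$ is not a node of $\tau-D'$. Let $\tau'$ be obtained from $\tau-D'$ by attaching $Q$ to $D$ as a leaf. By the claim $|G[\tau']|\ge k$, so $\tau'$ contains a critical tree $\tau^*$. Since $|G[\tau'-Q]|=k-1$, the tree $\tau^*$ contains $Q$, and hence also $D$. As a leaf of $\tau^*$, the piece $Q$ is pure.

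Let $\sigma^*$ be the path that consists of $Q$ followed by the part of $\sigma$ in $\tau^*$. Every node of $\tau^*$ outside $\sigma^*$ is a node of $\tau$ outside $\sigma$ and is different from $D'$. This contradicts the choice of $\tau$ and $\sigma$.
\end{proof}

\subsubsection{Assigning weights to the edges of dense subgraphs}

For $t=2$, dense subgraphs are removed by Lemma~\ref{lem:clean}. For $t\ge3$ we pay for their edges with uncovered sets, and this is where the factor $\lambda$ in Theorem~\ref{thm:excess} is needed.

\begin{lemma}\label{lem:dense}
Let $t\ge3$ and $r\ge5$, and let $G$ be a $k$-free $r$-graph on $n$ vertices, where $n$ is large. Let $G_1$ be the set of edges that lie in a dense subgraph, and let $G_0=G\setminus G_1$, on the same vertex set. Then $\binom rt|G_1|\le\frac13U(G_0)$.
\end{lemma}

\begin{proof}
Put $N=n-t+1$ and $m=\binom r{t-1}$. Since $2\le t-1\le r-2$, we have $m\ge10$. For a $(t-1)$-set $S$, let $d_0(S)$, $d_1(S)$ and $d(S)$ be the numbers of edges of $G_0$, $G_1$ and $G$ that contain $S$. Let $u(S)$ be the number of $t$-sets that contain $S$ and are not covered by $G_0$. Then $u(S)\ge N-(p+1)d_0(S)$ and $\sum_Su(S)=tU(G_0)$. Give each $e\in G_1$ the weight
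$$w(e):=\sum_{S\in\binom e{t-1}}\frac{u(S)}{d_1(S)},\qquad\text{so that}\qquad\sum_{e\in G_1}w(e)\le tU(G_0).$$

Fix $e\in G_1$. Applying Lemma~\ref{lem:forest} to a maximal dense subgraph containing $e$, we get
\begin{equation}\label{eq:low}
\sum_{S\in\binom e{t-1}}d(S)\le\frac np+km .
\end{equation}
Call $S$ \emph{light} if $(p+1)d(S)\le N$. As $3/(p+1)>1/p$ and $n$ is large, \eqref{eq:low} shows that all but at most two of the $m$ sets $S\subseteq e$ are light. For these,
$$\frac{u(S)}{d_1(S)}\ge\frac{N-(p+1)d_0(S)}{d(S)-d_0(S)}\ge\frac N{d(S)} .$$
By the Cauchy--Schwarz inequality and~\eqref{eq:low},
$$w(e)\ge\frac{N(m-2)^2}{n/p+km}\ge6pm ,$$
where the last step uses $(m-2)^2\ge6.4m$ for $m\ge10$. Since $t\binom rt=(p+1)m\le2pm$, we obtain $w(e)\ge3t\binom rt$. Summing over $e\in G_1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:even}]
Let $G$ be a $k$-free $r$-graph on $n$ vertices with $|G|\ge\binom nt/\binom rt$. It suffices to show that $G$ is a Steiner system.

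Let $t=2$. By~\eqref{eq:basic} and Theorem~\ref{thm:excess}, a sparse $r$-graph on $m$ vertices has at most $\varphi(m):=\binom m2/\binom r2$ edges, with equality only if $U=X=0$. Lemma~\ref{lem:clean} now shows that $G$ is sparse. Hence $U(G)=X(G)=0$, as required.

Let $t\ge3$. Then $r\ge5$, and $\lambda\ge3$ by~\eqref{eq:c}. Define $G_0$ and $G_1$ as in Lemma~\ref{lem:dense}. As $G_0$ is sparse, Theorem~\ref{thm:excess} gives $X(G_0)\le\frac13U(G_0)$. By~\eqref{eq:basic} and Lemma~\ref{lem:dense},
$$\binom nt\le\binom rt|G|=\binom nt-U(G_0)+X(G_0)+\binom rt|G_1|\le\binom nt-\frac13U(G_0).$$
So $U(G_0)=0$. It follows that $X(G_0)=0$ and $G_1=\emptyset$, and again $G$ is a Steiner system.
\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}

In this section $t=2$, $r\ge3$, and $k\ge5$ is odd. Cross sets are now called \emph{cross pairs}. For a sparse $r$-graph $G$ on $n$ vertices, define its \emph{deficit} by
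$$\Delta(G):=\binom n2-\Big(\binom r2-\frac12\Big)|G| .$$
We first show that the deficit is at least half the number of uncovered pairs. We then show that a small deficit forces many uncovered pairs.

\subsection{Bounding the number of uncovered pairs}

Let $G$ be sparse. Join two edges if they have two common vertices, and call the components \emph{clusters}. These are the $1$-clusters of~\cite{GKLPS,WZ}. A cluster $K$ \emph{claims} the pairs that it covers and the cross pairs of its diamonds.

A cluster can be built from any of its edges or diamonds by adding edges that share two vertices with an earlier edge. By Lemma~\ref{lem:tight}(b), all subgraphs obtained on the way are tight, and each new edge meets the old vertex set only in a pair that is already covered. Consequently $K$ covers exactly $\big(\binom r2-1\big)|K|+1$ pairs, and it covers none of its cross pairs. Each new edge also creates a new cross pair. Thus $K$ claims at least $\binom r2|K|$ pairs. Different clusters cover disjoint sets of pairs.

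\begin{lemma}\label{lem:deficit}
Let $G$ be sparse, and let $Z$ be the number of its clusters that are not diamonds. Then $\Delta(G)\ge\frac12U(G)+\frac1{2k}Z$.
\end{lemma}

\begin{proof}
For a family $\cQ$ of clusters, let $W(\cQ)$ be the average of two numbers: the number of pairs covered by some member, and the number of pairs claimed by some member. Put $b(K)=\big(\binom r2-\frac12\big)|K|$ if $K$ is a diamond, and $b(K)=\big(\binom r2-\frac12\big)|K|+\frac1{2k}$ otherwise. For the family of all clusters we have $W\le\binom n2-\frac12U(G)$. So it suffices to prove that $W(\cQ)\ge\sum_{K\in\cQ}b(K)$ for every $\cQ$.

Let $\cV$ be a minimal family for which this fails. Call two clusters \emph{adjacent} if they claim a common pair. Then $\cV$ is connected, because $W$ is additive over components.

Suppose that $\cV$ consists of $m$ clusters with $j<k$ edges in total. Add them one at a time, each adjacent to an earlier one. By Lemma~\ref{lem:tight}(a), each has exactly two vertices in the union of the earlier ones. So $\cV$ claims at least $\binom r2j-(m-1)$ pairs, and it covers $\big(\binom r2-1\big)j+m$ pairs. This gives $W(\cV)\ge\big(\binom r2-\frac12\big)j+\frac12\ge\sum_{K\in\cV}b(K)$, a contradiction. Hence $\cV$ contains a critical tree.

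Next, every diamond $D\in\cV$ covers a cross pair of another member of $\cV$. Otherwise deleting $D$ would decrease $W$ by at least $2\binom r2-1=b(D)$, contrary to minimality.

\begin{claim}\label{cl:oddleaf}
If $P$ is a leaf of a critical tree $\tau$ of clusters, then $|G[\tau-P]|=k-1$, no edge of $P$ has two vertices in $G[\tau-P]$, and $P$ is a diamond.
\end{claim}

\begin{proof}
A pair claimed by $P$ and by its neighbour lies in an edge or a diamond of $P$. So we can add $P$ to $G[\tau-P]$ by adding one or two edges first and the others by single steps, keeping $\delta\le2$. As $G$ is $k$-free, we must have $|G[\tau-P]|=k-1$. The second assertion now follows from Lemma~\ref{lem:tight}(c). All leaves therefore have the same number $j=|G[\tau]|-k+1\ge2$ of edges.

Suppose that $j\ge3$, and let $P'$ be another leaf. Let $R=G[\tau-P-P']$, or let $R$ be a pair claimed by both $P$ and $P'$ if $\tau$ has two nodes. Then $|R|=k-1-j$. The cluster $P$ has a tight subgraph with $2$ edges, and $P'$ has one with $j-1$ edges, each having two vertices in $V(R)$. Together with $R$ they form a $k$-configuration by Lemma~\ref{lem:tight}(a), a contradiction.
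\end{proof}

A \emph{chain} in a critical tree $\tau$ is a path $D_1,\dots,D_\ell$ of diamonds such that $D_1$ is a leaf and $D_{i+1}$ covers a cross pair of $D_i$ for all $i<\ell$. Choose a critical tree $\tau$ in $\cV$ and a chain $\sigma$ in it, with as few nodes of $\tau$ outside $\sigma$ as possible. If $\tau=\sigma$, then $\ell\ge2$ and an edge of the leaf $D_\ell$ has two vertices in $D_{\ell-1}$, contrary to Claim~\ref{cl:oddleaf}. So $\tau$ has a leaf $D'$ outside $\sigma$.

Let $Q\in\cV$ be another cluster with a cross pair covered by $D_1$. By Claim~\ref{cl:oddleaf}, $Q$ is not a node of $\tau$. Attach $Q$ to $D_1$ as a leaf and delete $D'$. The union of the new tree has at least $k$ edges, and it has $k-1$ edges without $Q$. So the new tree contains a critical tree $\tau^*$ with the leaf $Q$, and $Q$ is a diamond. Now $Q$, followed by the part of $\sigma$ in $\tau^*$, is a chain that leaves out fewer nodes than $\sigma$ does. This contradiction proves the lemma.
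\end{proof}

\subsection{Finding many uncovered pairs}

Below, $c_1,c_2$ and the implied constants depend only on $r$ and $k$. We say that a cluster is \emph{free} if it is a diamond with an uncovered cross pair.

\begin{lemma}\label{lem:free}
There is $c_1>0$ such that every sparse $r$-graph $G$ on $n$ vertices with $\Delta(G)\le n^\alpha$ has at least $c_1n^2$ free clusters, provided that $n$ is large.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deficit}, $Z=o(n^2)$. As $|G|=\Omega(n^2)$ and every cluster has fewer than $k$ edges, $\Omega(n^2)$ clusters are diamonds. From each of these that is not free, draw one arrow to a cluster that covers one of its cross pairs.

A covered pair is a cross pair of fewer than $(k-1)/2$ diamond clusters. Indeed, $(k-1)/2$ of them and an edge through the pair would form a $k$-configuration. So the in-degrees are bounded.

Follow the arrows from a diamond. The clusters that we meet can be added by single steps, so they have fewer than $k$ edges in total. When a diamond is added in this way, each of its cross pairs contains a vertex that is new at its second edge. Such a pair is not covered by an earlier cluster, so we never return to one. Thus, after fewer than $k$ arrows, we stop at a free cluster or at one of the $Z$ clusters that are not diamonds. Each of these is reached from $O(1)$ diamonds, and the lemma follows.
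\end{proof}

The first count in the next proof is the one used by Alon, Moitra and Sudakov~\cite{AMS} to bound the number of non-edges of a graph that is a union of large induced matchings. The second is a Moore-type bound.

\begin{lemma}\label{lem:many}
There is $c_2>0$ such that every sparse $r$-graph $G$ on $n$ vertices with $\Delta(G)\le n^\alpha$ has $U(G)\ge c_2n^\alpha$, provided that $n$ is large.
\end{lemma}

\begin{proof}
Write $U=U(G)$, and let $\Gamma$ be the graph of uncovered pairs. By Lemmas~\ref{lem:deficit} and~\ref{lem:free}, $1\le U\le2n^\alpha$. Assign to each free cluster one of its uncovered cross pairs. The diamonds assigned to the same pair form a \emph{book}.

Call a vertex \emph{high} if its degree in $\Gamma$ exceeds $\Lambda:=8U/(c_1n)$. There are at most $c_1n/4$ high vertices. Different diamond clusters have different spines, so at most $c_1n^2/4$ of them have a high vertex in the spine. Discard these. Then discard every book in which fewer than $\beta:=c_1n^2/(4U)$ diamonds remain. At least $c_1n^2/2$ diamonds survive, and $\beta\ge k$ because $n$ is large.

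Let $D$ and $D'$ be surviving diamonds in the book of a pair $xy$. Take $(k-1)/2\ge2$ diamonds of this book, including $D$ and $D'$. By Lemma~\ref{lem:tight}(a), their union is tight, has $k-1$ edges, and any two of them meet only in $x$ and $y$. By Lemma~\ref{lem:tight}(c), the union has no open pair. Hence
\begin{equation}\label{eq:spines}
\text{the spines of $D$ and $D'$ are disjoint, and all four pairs between them lie in $\Gamma$.}
\end{equation}

So the two vertices of each surviving spine have at least $2(\beta-1)\ge\beta$ common neighbours in $\Gamma$ that are not high. Counting the paths of length two whose middle vertex is not high, we get
$$\frac{c_1n^2}2\cdot\beta\le\sum_{w\text{ not high}}\binom{\deg_\Gamma(w)}2\le\Lambda U .$$
This rearranges to $U\ge\frac{c_1}4n^{5/3}$.

It remains to show that $U=\Omega(n^{2-1/h})$ when $h:=\lfloor(k-1)/8\rfloor\ge1$. Pair up the surviving diamonds within each book, leaving at most one unpaired. This gives at least $c_1n^2/6$ edge-disjoint tight subgraphs with four edges, which we call \emph{blocks}. If the two spines of a block are $uv$ and $u'v'$, then $uu'$ and $vv'$ lie in $\Gamma$ by~\eqref{eq:spines}. Call these two pairs the \emph{ends} of the block, and call one vertex of the pair $xy$ of its book its \emph{tip}. The tip lies in neither end.

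Let $M$ be the multigraph whose vertices are the uncovered pairs and whose edges are the blocks, each joining its two ends. Then $M$ has a submultigraph $M'$ of minimum degree at least $d:=c_1n^2/(6U)$. Suppose that we start from a vertex of $M$ and add at most $2h$ distinct blocks in turn, each with an end that has already been reached. Their union has at most $8h<k$ edges. By Lemma~\ref{lem:tight}(a), each block then meets the earlier vertex set only in that end.

It follows that $M$ has no cycle of length at most $2h$, including length two. So at least $(d-1)^h$ paths of length $h$ in $M'$ start at a given vertex. Given two such paths, add the blocks of the first and then the remaining blocks of the second. The last block of the second path is added last, so its tip is a new vertex. Therefore the last blocks of all these paths have distinct tips, and $(d-1)^h\le n$. This gives $U\ge\frac{c_1}{12}n^{2-1/h}$.
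\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $\eta=\min\{1,c_2/2\}$. By Lemmas~\ref{lem:deficit} and~\ref{lem:many}, every sparse $r$-graph on $m$ vertices, with $m$ large, has deficit at least $\eta m^\alpha$. Put
$$\varphi(m):=\frac{\binom m2-\frac\eta2m^\alpha}{\binom r2-\frac12}=\frac{m^2-m-\eta m^\alpha}{r^2-r-1}.$$
Then every such $r$-graph has fewer than $\varphi(m)$ edges. Since $\alpha<2$, we have $\varphi(m)-\varphi(m-1)\ge(m-1)/\binom r2$ for large $m$. By Lemma~\ref{lem:clean}, every $k$-free $r$-graph on $n$ vertices has fewer than $\varphi(n)$ edges when $n$ is large. So we may take $\gamma=\eta/(r^2-r-1)$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:even} leaves two gaps. The first is the pair $(r,t)=(4,3)$. There a diamond has only three cross sets, so $\lambda=0$ and our pieces do not contain enough uncovered sets. The second is the term of order $n^{t-1}$ when $n$ is not admissible.

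For odd $k$ we have only bounded the second-order term from below, and we do not know whether the exponent $\alpha$ is sharp for any $k$. By~\eqref{eq:spines}, the spines of a book form an induced matching in the graph of covered pairs. A nearly extremal $r$-graph thus gives a nearly complete graph in which a positive proportion of the edges is split into few induced matchings. Alon, Moitra and Sudakov~\cite{AMS} constructed graphs with $n^{2-\varepsilon}$ non-edges that split into $n^{2-\varepsilon}$ induced matchings, for some $\varepsilon>0$. This suggests the following question.

\begin{problem}
Is it true that for every odd $k\ge5$ and every $r\ge3$ there is $\varepsilon>0$ such that
$$f^{(r)}(n;(r-2)k+2,k)\ge\frac{n^2}{r^2-r-1}-O(n^{2-\varepsilon})\,?$$
\end{problem}

By Theorem~\ref{thm:odd}, any such $\varepsilon$ is at most $\frac13$ and is $O(1/k)$. Finally, our methods give no information about the other conjecture of Brown, Erd\H{o}s and S\'os, that $f^{(3)}(n;k+3,k)=o(n^2)$.

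\begin{thebibliography}{99}

\bibitem{AMS} N.~Alon, A.~Moitra and B.~Sudakov, Nearly complete graphs decomposable into large induced matchings and their applications, \emph{J. Eur. Math. Soc.} 15 (2013), 1575--1596.

\bibitem{BPSWZ} L.~Bodn\'ar, O.~Pikhurko, S.~Sun, Y.~Wang and J.~Zeng, The quadratic Brown--Erd\H{o}s--S\'os problem for 3-uniform hypergraphs with 8 and 9 edges, arXiv:2610.03323.

\bibitem{BES} W.~G.~Brown, P.~Erd\H{o}s and V.~T.~S\'os, Some extremal problems on $r$-graphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, New York, 1973, 53--63.

\bibitem{CHL} Chao, Huang and Liu, preprint, 2026, as cited in~\cite{BPSWZ}.

\bibitem{DPlimit} M.~Delcourt and L.~Postle, The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$, \emph{Proc. Amer. Math. Soc.} 152 (2024), 1881--1891.

\bibitem{DPgirth} M.~Delcourt and L.~Postle, Proof of the high girth existence conjecture via refined absorption, arXiv:2402.17856.

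\bibitem{Gl} S.~Glock, Triple systems with no three triples spanning at most five points, \emph{Bull. Lond. Math. Soc.} 51 (2019), 230--236.

\bibitem{GJKKLP} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev and O.~Pikhurko, On the $(6,4)$-problem of Brown, Erd\H{o}s, and S\'os, \emph{Proc. Amer. Math. Soc. Ser. B} 11 (2024), 173--186.

\bibitem{GKLPS} S.~Glock, J.~Kim, L.~Lichev, O.~Pikhurko and S.~Sun, On the $(k+2,k)$-problem of Brown, Erd\H{o}s, and S\'os for $k=5,6,7$, \emph{Canad. J. Math.} (2025), 1--43.

\bibitem{LS} S.~Letzter and A.~Sgueglia, On a problem of Brown, Erd\H{o}s, and S\'os, \emph{Proc. Amer. Math. Soc.} 153 (2025), 2729--2743.

\bibitem{PS} O.~Pikhurko and S.~Sun, On the quadratic 8-edge case of the Brown--Erd\H{o}s--S\'os problem, \emph{European J. Combin.} 135 (2026), 104364.

\bibitem{Ro} V.~R\"odl, On a packing and covering problem, \emph{European J. Combin.} 6 (1985), 69--78.

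\bibitem{Sh} C.~Shangguan, Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity, \emph{SIAM J. Discrete Math.} 37 (2023), 1920--1929.

\bibitem{ST} C.~Shangguan and I.~Tamo, Degenerate Tur\'an densities of sparse hypergraphs, \emph{J. Combin. Theory Ser. A} 173 (2020), 105228.

\bibitem{WZ} Y.~Wang and J.~Zeng, On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even integers $k$, arXiv:2603.19345.

\end{thebibliography}

\end{document}
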